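\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\Pth}{{\mathcal P}}
\newcommand{\va}{{\bf a}}
\newcommand{\vd}{{\bf d}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vh}{{\bf h}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vr}{{\bf r}}
\newcommand{\vs}{{\bf s}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vrho}{{\boldsymbol\rho}}
\newcommand{\vzeta}{{\boldsymbol\zeta}}
\newcommand{\vnu}{{\boldsymbol\nu}}
\newcommand{\vphi}{{\boldsymbol\phi}}
\newcommand{\sw}{{\mathsf w}}

\begin{document}

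\begin{center}
\textbf{\Large Ultradiscrete Riemann theta function with irrational periods\\[1mm]
and almost periodic states of the box-ball system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\begin{quotation}
{\small A}{\tiny BSTRACT.}
{\small
The theta function formula for the periodic box-ball system is extended to aperiodic states on the line. With one difference replaced by a derivative, it solves the automaton for arbitrary real periods and phases. Almost periodic states whose soliton counts have bounded remainder evolve almost periodically under all the commuting flows. For cut-and-project states this condition is also necessary, travelling waves excepted. This settles the box-ball analogue of Deift's problem in that class.}
\end{quotation}

\section{Introduction}\label{sec:intro}

The box-ball system \cite{TS} is a cellular automaton in which blocks of balls travel and scatter as solitons. Its commuting time evolutions $T_1,T_2,\ldots,T_\infty$ come from a solvable vertex model at $q=0$ \cite{FOY,HHIKTT}. The following pattern shows the sites $1\le k\le45$ of a solution on the infinite line under $T_\infty$, with $1$ for a ball.

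\begin{center}
$t=0$:\quad 010001110001000000101110000010000111001000000\\
$t=1$:\quad 001000001110100000010001110001000000110110000\\
$t=2$:\quad 100100000001011100001000001110100000001001110\\
$t=3$:\quad 011011000000100011100100000001011100000100001\\
$t=4$:\quad 000100111000010000011011000000100011100010000\\
$t=5$:\quad 000010000111001000000100111000010000011101000
\end{center}

\noindent
This solution has no spatial period. It is nevertheless given by a single theta function, whose period matrix is irrational (Example \ref{ex:theta}).

On a periodic lattice, the initial value problem was solved by Kuniba, Takagi and Takenouchi \cite{KTT} with the combinatorial Bethe ansatz. Kuniba and Sakamoto \cite{KS1,KS2} made the solution explicit. Theorem 5.1 of \cite{KS2} expresses every periodic state through the ultradiscrete Riemann theta functions
\begin{equation}\label{eq:theta}
\Theta_{\va}(\vz)=-\min_{\vn\in\Z^g}\{{}^t(\vn+\va)\Omega(\vn+\va)/2+{}^t(\vn+\va)\vz\}
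\end{equation}
with rational characteristics $\va$ and an integer matrix $\Omega$. The formula was later carried to higher spin \cite{KS3} and, subject to conjectures, to higher rank \cite{KT}. It was also related to tropical curves and the ultradiscrete periodic Toda lattice \cite{IT}; see the review \cite{IKT}. The theta function solutions in these works are periodic in space.

For the KdV equation, by contrast, a generic theta function solution is only quasi-periodic \cite{DMN}. Deift \cite{De} asked whether almost periodic initial data always evolve almost periodically. There are positive results under spectral assumptions \cite{BDGL}, and there are counterexamples \cite{CKV,Fail}. A space-time version of the question is raised in \cite{DLS}. For the box-ball system on the line, a linearization is known \cite{FNRW,MSSS}, and effective soliton velocities have been studied for random states \cite{FNRW,KMP}. We know of no earlier treatment of aperiodic almost periodic states.

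In this paper we remove the periodicity assumption from the theorem of \cite{KS2}. Theorem \ref{th:real} shows that its formula gives $\{0,1\}$-valued solutions for arbitrary real vacancy numbers and riggings, once the difference in space is replaced by a one-sided derivative. Integer data give back \cite{KS2}. Theorem \ref{th:ap} treats all uniformly recurrent states of finite amplitude whose soliton counts have bounded remainder. The solution at $(k,t)$ then depends on the initial state only near $g$ points $k-v_it$, and almost periodicity persists under every flow. Our main Theorem \ref{th:main} proves the converse for cut-and-project states with any number of frequencies and any semialgebraic window. For instance, let $\omega$ be irrational and $0<\beta<1/2$, and put a ball at $k$ when the fractional part of $k\omega$ is less than $\beta$. Then
\[
\text{the solution is almost periodic}\iff \beta\le\|\omega\|\ \text{ or }\ \beta\in\Z+\Z\omega ,
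\]
where $\|\omega\|$ is the distance to the nearest integer. Only the system with one kind of ball and boxes of capacity one is considered.

Section \ref{sec:bbs} defines the dynamics and the classes of states. Section \ref{sec:data} collects the Bethe ansatz data. Section \ref{sec:ist} sets up the inverse scattering transform on the line. The theta function formula is proved in section \ref{sec:theta}, and the results on almost periodicity in section \ref{sec:ap}.

\section{Box-ball system on the line}\label{sec:bbs}

A state is a sequence $x=(x_k)\in\{0,1\}^\Z$, and $x_{(a,b]}$ denotes the word $x_{a+1}\cdots x_b$. The {\em walk} of $x$ is given by $S_0=0$ and $S_k-S_{k-1}=2x_k-1$. Its {\em rise} is $\ell(x)=\sup_{a\le b}(S_b-S_a)$.

A {\em carrier} of capacity $l$ for $x$ is a sequence $u_k\in\{0,\ldots,l\}$ obeying the first of the relations
\begin{equation}\label{eq:carrier}
u_k=\min(l,\max(0,u_{k-1}+2x_k-1)),\qquad x'_k=x_k+u_{k-1}-u_k .
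\end{equation}
The second relation defines its output $x'$. This is the combinatorial $R$ on $B_l\otimes B_1$, with the letters $1,2$ of \cite{KS2} renamed $0,1$. Carriers exist by compactness. When all of them have the same output, we call it $T_lx$. In particular $T_1$ is the shift to the right.

A state is {\em uniformly recurrent} if each of its words occurs in it with bounded gaps. Its {\em hull}, the set of sitewise limits of its translates, then consists of the states with the same words. A quantity attached to the site $k$ is {\em local} if, on the hull, it is a fixed function of $x_{k-R},\ldots,x_{k+R}$ for some $R$.

Let $\Pth$ be the set of nonzero uniformly recurrent states of finite rise. It contains every nonzero periodic state with density of balls at most $1/2$. For $x\in\Pth$, an interval $(a,b]$ with $S_b-S_a=\ell(x)$ is called a {\em top}. Tops occur with bounded gaps.

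\begin{lemma}\label{le:dyn}
If $S_k$ is unbounded as $k\to-\infty$, the carrier is unique. On $\Pth$ the map $T_l$ is well defined, local and bijective. Any state having a carrier of capacity $l$ with output $x\in\Pth$ equals $T_l^{-1}x$.
\end{lemma}

\begin{proof}
For two carriers, $|u_k-u'_k|$ is nonincreasing in $k$. If they are distinct, $u_k-u'_k$ is therefore a nonzero constant on a half line $k\le k_0$. On this half line the truncations in (\ref{eq:carrier}) are inactive, so $u_k-S_k$ and $u'_k-S_k$ are constant and $S_k$ is bounded. This proves the first claim. If $x$ is uniformly recurrent, $S$ has the same range on $\Z$ as on the half line. The truncations are then never active, and both outputs are $1-x_k$.

Let $x\in\Pth$ and let $(a,b]$ be a top. Then $S_j\ge S_a$ for all $j\le a$, so a carrier started empty to the left of $a$ is empty at $a$. Hence there is a carrier that vanishes at the left ends of all tops. This shows that $T_lx$ is local, and so uniformly recurrent. Its walk is $S_k-2u_k$ up to a constant, so $T_lx\in\Pth$.

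Finally, a carrier for $x$ with output $x'$, read backwards, is a carrier for the mirror image of $x'$ whose output is the mirror image of $x$. Since $\Pth$ is mirror invariant, the remaining claims follow.
\end{proof}

For periodic states $T_l$ agrees with the time evolution in \cite{KTT,KS2}, which uses a periodic carrier. By Theorem \ref{th:ist} below, $T_l^tx$ does not depend on $l\ge\ell(x)$. We write it as $T_\infty^tx$ and call $x_{k,t}=(T_\infty^tx)_k$, $(k,t)\in\Z^2$, the {\em solution}. It is a {\em travelling wave} if $T_\infty^ax=T_1^bx$ for some integers $a\ge1$ and $b$.

A $\{0,1\}$-valued function that is almost periodic in Bohr's sense is periodic, so we use Weyl's notion. A function $f:\Z^r\to\{0,1\}$ is {\em almost periodic} if for every $\epsilon>0$ there are an integer $N$ and a relatively dense set of $q\in\Z^r$ such that $f(\cdot+q)\ne f$ on at most $\epsilon N^r$ points of each cube of side $N$. Any multiple of $N$ then serves as well. The same $N$ and the same almost periods $q$ serve for all pointwise limits of translates of $f$. We also use the mean distance $\bar d(x,x')$, the upper density of $\{k\mid x_k\ne x'_k\}$.

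Let $\omega\in\R^D$ with $1,\omega_1,\ldots,\omega_D$ rationally independent. Let the {\em window} $U\subset[0,1)^D$ be a semialgebraic set, such as a polytope or a ball, with $0<{\rm vol}\,U<1/2$. Set
\begin{equation}\label{eq:cp}
x^\theta_k=1\iff \theta+k\omega\in U+\Z^D .
\end{equation}
Call $\theta$ generic if no point $\theta+k\omega$ lies in $\partial U+\Z^D$. By uniform equidistribution, the generic $x^\theta$ are uniformly recurrent and almost periodic, they have a common hull, and each word has a uniform frequency. The density of balls is ${\rm vol}\,U<1/2$, so the rise is finite. The elements of this hull are called {\em cut-and-project states}. They belong to $\Pth$.

\section{Combinatorial Bethe ansatz data}\label{sec:data}

Vectors and matrices are indexed by a set $\I=\{i_1<\cdots<i_g\}$ of positive integers, the amplitudes. We write $\ve_i$ for the unit vectors and put
\[
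\vh_l=(\min(i,l))_{i\in\I},\qquad \vh_\infty=\vh_{i_g},\qquad C=(2\min(i,j))_{i,j\in\I}.
\]
The matrix $C$ is positive definite, because ${}^t\vn C\vn/2=\sum_{l\ge1}(\sum_{i\ge l}n_i)^2$.

A word is {\em highest} if no prefix has more 1's than 0's. The Kerov-Kirillov-Reshetikhin (KKR) bijection \cite{KR} sends highest words of length $L$ to rigged configurations. Such a configuration has $m_i$ rows of length $i$, carrying integer riggings
\[
0\le J_{i,1}\le\cdots\le J_{i,m_i}\le p_i=L-(C\vm)_i .
\]
We call $\vm$ the {\em content} of the word. The number of balls is ${}^t\vh_\infty\vm$ and the number of runs of balls is ${}^t\vh_1\vm$ \cite{KTT}. Hence $p_i\ge0$ for every $i$. Three further facts will be used.

\begin{itemize}
\item[(K1)] (\cite{KTT}, Lemma C.1.) For highest words $\sw,\sw'$, the rigged configuration of $\sw\sw'$ is the union of those of $\sw$ and $\sw'$, with the riggings of the length $i$ rows of $\sw'$ raised by the vacancy number $p_i$ of $\sw$.
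\item[(K2)] (\cite{KOSTY}, Proposition 2.6.) If $\sw$ ends in sufficiently many 0's, a carrier of capacity $l$ started empty transforms it into the highest word with the same content and the riggings $J_{i,\alpha}+\min(i,l)$.
\item[(K3)] (\cite{KSY}, Theorem 2.1.) The $k$th letter of $\sw$ is $\tau_0(k)-\tau_0(k-1)-\tau_1(k)+\tau_1(k-1)$, where
\[
\tau_r(k)=\max_{0\le n_i\le m_i}\Bigl\{{}^t\vn(k\vh_1-r\vh_\infty)-{}^t\vn C\vn/2-\sum_{i}\sum_{\alpha=1}^{n_i}J_{i,\alpha}\Bigr\}.
\]
\end{itemize}
The longest row equals the rise of $\sw$. Indeed, a carrier of capacity $l$ has the same output as all larger ones if and only if $l$ is at least the rise. By (K2) this happens if and only if $l$ is at least the longest row.

A {\em rigging system} is a family $J=(J_{i,\alpha})_{i\in\I,\alpha\in\Z}$ of numbers nondecreasing in $\alpha$. The numbers are integers except in section \ref{sec:theta}. Define $\Phi_i$ by $\Phi_i(0)=0$ and $\Phi_i(n)-\Phi_i(n-1)=J_{i,n}$, and set
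\begin{align}
F_J(\vn)&={}^t\vn C\vn/2+\sum_i\Phi_i(n_i),\qquad
\tau_J(\vz)=\max_{\vn\in\Z^g}\{{}^t\vn\vz-F_J(\vn)\},\label{eq:tau}\\
X_J(\vz)&=\tau_J(\vz)-\tau_J(\vz-\vh_1)-\tau_J(\vz-\vh_\infty)+\tau_J(\vz-\vh_1-\vh_\infty).\label{eq:X}
\end{align}
We write $x^J_k=X_J(k\vh_1)$. There are two operations on rigging systems, the translation and the slide of \cite{KTT}:
\[
(J+\vzeta)_{i,\alpha}=J_{i,\alpha}+\zeta_i,\qquad
(\pi_\vm J)_{i,\alpha}=J_{i,\alpha+m_i}+(C\vm)_i\quad(\vm\in\Z^g).
\]
Since $F_{\pi_\vm J}(\vn)=F_J(\vn+\vm)-F_J(\vm)$, a slide changes $\tau_J$ by an affine function. Thus
\begin{equation}\label{eq:cov}
X_{J+\vzeta}(\vz)=X_J(\vz-\vzeta),\qquad X_{\pi_\vm J}=X_J .
\end{equation}
We say that $J$ has {\em slopes} $w_i$ if $J_{i,\alpha}=w_i\alpha+o(|\alpha|)$ as $\alpha\to\pm\infty$. In that case we put
\[
W={\rm diag}(w_i),\qquad B=C+W,\qquad \vrho=B^{-1}\vh_1 .
\]
Let $\Delta J_i$ denote the sequence $(J_{i,\alpha+1}-J_{i,\alpha})_\alpha$. Directly from the definitions,
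\begin{equation}\label{eq:per}
\pi_\vm J=J+\vzeta\iff \vzeta=B\vm\ \text{ and each }\Delta J_i\text{ is invariant under the shift by }m_i .
\end{equation}

\begin{lemma}\label{le:loc}
{\rm(i)} Suppose $J_{i,m_i}\le z^0_i-(C\vm)_i\le J_{i,m_i+1}$ for all $i$. Then the maximum defining $\tau_J(\vz)$ is attained, and every maximizer satisfies $|\vn-\vm|\le\kappa|\vz-\vz^0|$, where $\kappa$ depends only on $\I$. The hypothesis always holds for $\vm={\bf0}$, $z^0_i=J_{i,0}$.

{\rm(ii)} Every maximizer satisfies $J_{i,n_i}-i\le z_i-(C\vn)_i\le J_{i,n_i+1}+i$. If $J$ has slopes, then $\vn=B^{-1}\vz+o(|\vz|)$ as $|\vz|\to\infty$.
\end{lemma}

\begin{proof}
Convexity of $\Phi_i$ gives
\[
F_J(\vn)\ge F_J(\vm)+{}^t(\vn-\vm)\vz^0+{}^t(\vn-\vm)C(\vn-\vm)/2 .
\]
So any $\vn$ that does at least as well as $\vm$ at $\vz$ obeys ${}^t(\vn-\vm)C(\vn-\vm)/2\le{}^t(\vn-\vm)(\vz-\vz^0)$. This is (i). Comparing $\vn$ with $\vn\pm\ve_i$ gives the inequalities in (ii). As $|\vn|=O(|\vz|)$ by (i), they imply $\vz=B\vn+o(|\vz|)$.
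\end{proof}

\begin{lemma}\label{le:B}
Let all $w_i>0$. Then the off-diagonal entries of $B^{-1}$ are negative, all $\rho_i$ are positive, and the velocities $v_i=(B^{-1}\vh_\infty)_i/\rho_i$ increase strictly with $i$.
\end{lemma}

\begin{proof}
Number the indices $1,\ldots,g$. The matrix $C^{-1}$ is tridiagonal, with entries $-1/(2i_{j+1}-2i_j)$ next to the diagonal. Hence $H=C^{-1}+W^{-1}$ is a positive definite tridiagonal matrix with $H_{j,j+1}<0$, and all entries of $H^{-1}$ are positive. From $B=CHW$ we get $B^{-1}=W^{-1}-W^{-1}H^{-1}W^{-1}$, which proves the first claim.

Put $a=W\vrho$ and $b=WB^{-1}\vh_\infty$. Then $Ha=C^{-1}\vh_1=\ve_1/(2i_1)$ and $Hb=C^{-1}\vh_\infty=\ve_g/2$, so $a$ and $b$ are positive. For $j<g$,
\[
0<\frac{b_1}{2i_1}=\sum_{r\le j}\bigl(b_r(Ha)_r-a_r(Hb)_r\bigr)=H_{j,j+1}(b_ja_{j+1}-a_jb_{j+1}).
\]
Therefore $b_j/a_j<b_{j+1}/a_{j+1}$.
\end{proof}

The $v_i$ solve the effective velocity equations of \cite{FNRW,KMP}.

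\section{Action-angle variable and inverse scattering transform}\label{sec:ist}

This section is preparatory. It applies the limiting procedure of \cite{KS1} without assuming periodicity. The linearization it yields is the rigged configuration form of that in \cite{FNRW}; compare \cite{MSSS}.

\begin{proposition}\label{pr:inv}
For every rigging system $J$, the sequence $x^J$ is a state, and it has a carrier of capacity $l$ with output $x^{J+\vh_l}$. If $J$ has positive slopes, the walk of $x^J$ is $S_k=-w_{i_g}\rho_{i_g}k+o(|k|)$, and so the carrier is unique.
\end{proposition}

\begin{proof}
Fix $A\ge1$. For $a\ll0\ll b$, the numbers $(\pi_{-A\vh_1}J)_{i,\alpha}-a$ with $1\le\alpha\le2A$ form a rigged configuration for the length $b-a$. Place its highest word on $(a,b]$ and zeros elsewhere. By (K1) the resulting state $x^{J,A}$ is independent of $a$ and $b$. By (K3) it is given by (\ref{eq:X}) with the maximum restricted to the cube $[-A,A]^g$. Lemma \ref{le:loc}(i) shows that $x^{J,A}\to x^J$ sitewise as $A\to\infty$. By (K2), $T_lx^{J,A}=x^{J+\vh_l,A}$. A subsequential limit of the corresponding carriers proves the first claim.

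The number of balls in $(0,k]$ is $\tau_J(k\vh_1)-\tau_J(k\vh_1-\vh_\infty)$ up to a constant. This difference lies between the values of ${}^t\vn\vh_\infty$ at maximizers for the two arguments. By Lemma \ref{le:loc}(ii) it equals $k\,{}^t\vrho\vh_\infty+o(|k|)$. Finally $2\,{}^t\vrho\vh_\infty=(C\vrho)_{i_g}=1-w_{i_g}\rho_{i_g}$.
\end{proof}

We turn to the direct transform. A site $c$ is a {\em cut} of $x$ if $S_k\le S_c$ for all $k\ge c$. The word between two cuts is highest. Let $x\in\Pth$. The right end of a top is a cut, so cuts have gaps bounded by some $R$. Being a cut is then local, since it suffices to test $c\le k\le c+R$.

Let $\I$ be the set of row lengths that occur in words between cuts, so that $i_g=\ell(x)$. Let $\vnu_k$ be the content of the word from the previous cut to $k$ if $k$ is a cut, and ${\bf0}$ otherwise. It is local, and each of its components is nonzero with bounded gaps. Fix a base cut $c_0$ and define the {\em soliton count} $\vn(k)$ and the vector $\vp(k)$ by
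\[
\vn(c_0)={\bf0},\qquad \vn(k)-\vn(k-1)=\vnu_k,\qquad \vp(k)=k\vh_1-C\vn(k).
\]
By (K1) there is a unique rigging system $J$ such that, for all cuts $a<b$, the word $x_{(a,b]}$ has the riggings
\begin{equation}\label{eq:direct}
J_{i,\alpha}-p_i(a),\qquad n_i(a)<\alpha\le n_i(b).
\end{equation}
We call $J$ the {\em scattering data} of $x$. Another base cut changes it by a slide. At every cut $c$,
\begin{equation}\label{eq:sandwich}
J_{i,n_i(c)}\le p_i(c)\le J_{i,n_i(c)+1}.
\end{equation}
The numbers $J_{i,n_i(c)+\alpha}-p_i(c)$ with $|\alpha|\le A$ are determined by the letters of $x$ within distance $O(A)$ of $c$. In particular each $\Delta J_i$ is bounded and uniformly recurrent, and its hull depends only on the hull of $x$. We call the amplitude $i$ {\em periodic} or {\em aperiodic} according as $\Delta J_i$ is periodic or not. In the second case the hull of $\Delta J_i$ contains no periodic sequence.

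\begin{theorem}\label{th:ist}
Let $J$ be the scattering data of $x\in\Pth$. For any integers $t_l$, almost all zero,
\begin{equation}\label{eq:ivp}
\Bigl(\prod_lT_l^{t_l}x\Bigr)_k=X_J\Bigl(k\vh_1-\sum_lt_l\vh_l\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
By (K3) and (\ref{eq:direct}), $x_k$ for $a<k\le b$ is given by (\ref{eq:X}) with the maximum restricted to $n_i(a)\le n_i\le n_i(b)$. Letting $a\to-\infty$ and $b\to\infty$ gives $x=x^J$. Now apply Proposition \ref{pr:inv} and Lemma \ref{le:dyn} repeatedly.
\end{proof}

Take the base cut near the origin. Then (\ref{eq:sandwich}) and Lemma \ref{le:loc}(i) give a finite speed of propagation, uniformly on the hull:
\begin{equation}\label{eq:causal}
x_{k,t}\text{ for }|k|,|t|\le Q\text{ is determined by the }x_j\text{ with }|j|\le\kappa'Q\qquad(Q\ge1).
\end{equation}

Suppose that $\vn(b)-\vn(a)=(b-a)\vrho+o(b-a)$ uniformly in $a$, for some vector $\vrho$. This holds for cut-and-project states. Then $\rho_i>0$, and (\ref{eq:sandwich}) gives, uniformly in $\alpha$,
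\begin{equation}\label{eq:slope}
J_{i,\alpha+n}-J_{i,\alpha}=w_in+o(|n|),\qquad w_i=\bigl(1-(C\vrho)_i\bigr)/\rho_i\ge0 .
\end{equation}
Thus $\vrho=B^{-1}\vh_1$, in agreement with the earlier notation. All $w_i$ are positive when the density ${}^t\vrho\vh_\infty$ of balls is less than $1/2$.

\begin{lemma}\label{le:unique}
If $J$ and $J'$ have the same positive slopes and $x^J=x^{J'}$, then $J'$ is a slide of $J$.
\end{lemma}

\begin{proof}
Put $x=x^J$. By Proposition \ref{pr:inv}, $S_k\to\mp\infty$ as $k\to\pm\infty$, so the cuts of $x$ are unbounded in both directions. Let $a<c<b$ be cuts, and choose $b'>b$ with $S_{b'}\le S_b-i_g$. For large $A$, the state $x^{J,A}$ agrees with $x$ on $(a,b']$. Its rise is $i_g$, so $a,c,b$ are also cuts of $x^{J,A}$.

Let $\vn(c)+A\vh_1$ be the content of the part of $x^{J,A}$ up to $c$. By (K1), the inequalities (\ref{eq:sandwich}) hold whenever their indices lie in $(-A,A]$. The proof of Lemma \ref{le:loc}(i) then shows that $\vn(c)$ is the unique maximizer at $c\vh_1$ in the cube $[-A,A]^g$. For large $A$ it is thus the unique maximizer for $\tau_J(c\vh_1)$, and does not depend on $A$. The same holds for $a$ and $b$.

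By (K1) again, $x_{(a,b]}$ has the riggings (\ref{eq:direct}). Hence $x$ determines the numbers $(\pi_{\vn(c)}J)_{i,\alpha}$ for $n_i(a)-n_i(c)<\alpha\le n_i(b)-n_i(c)$. By Lemmas \ref{le:loc}(ii) and \ref{le:B}, these ranges exhaust $\Z$ as $a\to-\infty$ and $b\to\infty$. The same argument applies to $J'$, so $J$ and $J'$ have a common slide.
\end{proof}

\section{Explicit formula with irrational periods}\label{sec:theta}

Fix $\I$ and positive integers $m_i$. Choose arbitrary {\em real} numbers
\[
p_i\ge0,\qquad I_{i,1}\le\cdots\le I_{i,m_i}\le I_{i,1}+p_i\qquad(i\in\I).
\]
No relation among the $p_i$ is imposed. Put $M={\rm diag}(m_i)$, $\vp=(p_i)$ and ${\bf I}=(I_i)$ with $I_i=\sum_\alpha I_{i,\alpha}$. Following \cite{KS2}, define
\begin{align}
\Omega_{i,j}&=\delta_{ij}p_im_i+2\min(i,j)m_im_j,\nonumber\\
\chi_i(s)&=\frac1{m_i}\sum_{1\le\alpha\le s<\beta\le m_i}\Bigl(I_{i,\beta}-I_{i,\alpha}-\frac{p_i}2\Bigr)\qquad(0\le s<m_i),\nonumber\\
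\tilde\tau(\vz)&=\max_{0\le s_i<m_i}\Bigl\{\Theta_{M^{-1}\vs}\Bigl({\bf I}-M\bigl(\vz+\frac{\vp}2\bigr)\Bigr)+\sum_i\chi_i(s_i)\Bigr\}.\label{eq:ttau}
\end{align}
Let $\partial f(\vz)=\lim_{\epsilon\to+0}(f(\vz)-f(\vz-\epsilon\vh_1))/\epsilon$, and set
\begin{equation}\label{eq:calX}
{\mathcal X}(\vz)=\partial\tilde\tau(\vz)-\partial\tilde\tau(\vz-\vh_\infty)\qquad(\vz\in\R^g).
\end{equation}
Let $\tilde J$ be the real rigging system with $\tilde J_{i,\alpha}=I_{i,\alpha}$ for $1\le\alpha\le m_i$ and $\tilde J_{i,\alpha+m_i}=\tilde J_{i,\alpha}+p_i$. Let $J_{i,\alpha}=\lfloor\tilde J_{i,\alpha}\rfloor$. Both systems have the slopes $w_i=p_i/m_i$, and $\Omega=MBM$.

\begin{theorem}\label{th:real}
{\rm(i)} ${\mathcal X}$ is a $\{0,1\}$-valued function on the torus $\R^g/M^{-1}\Omega\Z^g$, and ${\mathcal X}=X_J$ on $\Z^g$.

{\rm(ii)} If all $p_i>0$, the state $x_k={\mathcal X}(k\vh_1)$ evolves as
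\[
\Bigl(\prod_lT_l^{t_l}x\Bigr)_k={\mathcal X}\Bigl(k\vh_1-\sum_lt_l\vh_l\Bigr)\qquad(t_l\ge0).
\]
It is periodic if and only if all $p_i$ are rational.

{\rm(iii)} Every periodic state in $\Pth$, with all its time evolutions, is obtained from integer data. For such data $\partial\tilde\tau(\vz)=\tilde\tau(\vz)-\tilde\tau(\vz-\vh_1)$ on $\Z^g$, and {\rm(\ref{eq:calX})} is the formula of \cite[Theorem 5.1]{KS2}.
\end{theorem}

\begin{proof}
Extend $\chi_i$ with period $m_i$. The function $\Phi_i$ of $\tilde J$ is
\[
\Phi_i(n)=\frac{p_i}{2m_i}n^2+\Bigl(\frac{I_i}{m_i}-\frac{p_i}2\Bigr)n-\chi_i(n).
\]
For $0\le n<m_i$ this follows from $m_i\chi_i(n)=nI_i-m_i\Phi_i(n)-n(m_i-n)p_i/2$. Under $n\mapsto n+m_i$ both sides increase by $I_i+np_i$. Substituting $\vn=M\vn'+\vs$ in (\ref{eq:tau}) now gives $\tilde\tau=\tau_{\tilde J}$. Since $\pi_{M\vn}\tilde J=\tilde J+BM\vn$, the function ${\mathcal X}$ is invariant under $BM\Z^g=M^{-1}\Omega\Z^g$.

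Next we show that
\begin{equation}\label{eq:round}
\partial\tau_{\tilde J}(\vz)=\tau_J(\vz)-\tau_J(\vz-\vh_1)\qquad(\vz\in\Z^g).
\end{equation}
Locally $\tau_{\tilde J}$ is a maximum of finitely many affine functions. So some $\vn$ is a maximizer at $\vz-\epsilon\vh_1$ for all small $\epsilon>0$, and $\partial\tau_{\tilde J}(\vz)={}^t\vn\vh_1$. Compare $\vn$ with $\vn+\ve_i$, $\vn-\ve_i$ and $\vn+\ve_i-\ve_j$ $(i\neq j)$. The resulting inequalities have the form
\[
\tilde J_{i,n_i+1}\ge a_i-\epsilon,\qquad \tilde J_{i,n_i}\le b_i-\epsilon,\qquad \tilde J_{i,n_i+1}-\tilde J_{j,n_j}\ge c_{ij},
\]
where the integers $a_i,b_i,c_{ij}$ depend only on $\vz$ and $\vn$. They imply
\[
J_{i,n_i+1}\ge a_i,\qquad J_{i,n_i}\le b_i-1,\qquad J_{i,n_i+1}-J_{j,n_j}\ge c_{ij}.
\]
Thus the same inequalities hold for $J$ with $\epsilon=0$ and with $\epsilon=1$.

The function $F_J(\vn)-{}^t\vn\vz$ is a sum of convex functions of the variables $n_i$ and $\sum_{i\ge l}n_i$. It is therefore laminar convex, hence M$^\natural$-convex \cite[\S6.3]{Mu}. For such a function, a point that is not improved by any move $\pm\ve_i$ or $\ve_i-\ve_j$ is a global minimizer \cite[Theorem 6.26]{Mu}. So $\vn$ is a maximizer for both $\tau_J(\vz)$ and $\tau_J(\vz-\vh_1)$, which proves (\ref{eq:round}).

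It follows that ${\mathcal X}=X_J\in\{0,1\}$ on $\Z^g$. Replacing $\tilde J$ by its real translates gives (i) on $\R^g$. The evolution in (ii) is then Proposition \ref{pr:inv}.

If all $p_i$ are rational, all $\Delta J_i$ are periodic. By (\ref{eq:per}) and (\ref{eq:cov}), $X_J$ is then invariant under a subgroup of finite index in $\Z^g$. Conversely, let $x$ have period $L$. Lemma \ref{le:unique} and (\ref{eq:per}) give $L\vh_1=B\vn$ with $\vn\in\Z^g$. Here $n_i=L\rho_i>0$, so $w_i=(L-(C\vn)_i)/n_i$ is rational.

For (iii), let $x\in\Pth$ have period $L$ and let $c_0$ be a cut. Let $m_i$ and $p_i$ be the content and the vacancy numbers of $x_{(c_0,c_0+L]}$, and let $I_{i,\alpha}-c_0$ be its riggings. By (\ref{eq:direct}) the scattering data of $x$ is $\tilde J=J$. Theorem \ref{th:ist} and (\ref{eq:round}) complete the proof.
\end{proof}

\begin{example}\label{ex:theta}
Take $\I=\{1,3\}$, $m_1=m_3=1$, $(p_1,p_3)=(4\sqrt2,3\sqrt3)$ and $I_1=I_3=1/2$. Then
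\[
\tilde\tau(\vz)=\Theta_{\bf0}\Bigl({\bf I}-\frac{\vp}2-\vz\Bigr),\qquad
\Omega=\begin{pmatrix}2+4\sqrt2&2\\2&6+3\sqrt3\end{pmatrix}.
\]
For $\alpha=1,2,\ldots$ we have $J_{1,\alpha}=0,6,11,17,\ldots$ and $J_{3,\alpha}=0,5,10,16,\ldots$. Since ${}^t\vn C\vn/2=(n_1+n_3)^2+2n_3^2$, the maximum can be found by hand. Merge the sequences $J_{1,\alpha}$ and $J_{3,\alpha}+4\alpha-2+2t$ into one nondecreasing sequence $c_N(t)$, so that taking them up to the indices $n_1$ and $n_3$ corresponds to $N=n_1+n_3$. The $N$th run of balls at time $t$ occupies
\[
2N+t+c_N(t)\le k\le2N+t+c_N(t+1).
\]
For $N=1,\ldots,5$ one finds $c_N(0)=0,2,6,11,11$ and $c_N(1)=0,4,6,11,13$. These give the runs $\{2\}$, $\{6,7,8\}$, $\{12\}$, $\{19\}$, $\{21,22,23\}$ in the first line of the pattern in section \ref{sec:intro}. The rest of the pattern follows in the same way.
\end{example}

\section{Almost periodicity of the solution of the initial value problem}\label{sec:ap}

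We say that $x\in\Pth$ has {\em bounded remainder} if $\vr(k)=\vn(k)-k\vrho$ is bounded for some $\vrho$. Every periodic state has this property. Let $J$ be the scattering data of such a state, and put
\[
y_i(\vz)=(B^{-1}\vz)_i/\rho_i .
\]
For $\vz=k\vh_1-t\vh_\infty$ this is $k-v_it$.

\begin{theorem}\label{th:ap}
Let $x\in\Pth$ have bounded remainder.

{\rm(i)} There are $R,\delta>0$ with the following property. Let $\vz,\vz'\in\Z^g$, and suppose that for each $i\in\I$ there is an integer $q_i$ with
\[
|y_i(\vz')-y_i(\vz)-q_i|\le\delta,\qquad x_{k+q_i}=x_k\quad\text{whenever }|k-y_i(\vz)|\le R .
\]
Then $X_J(\vz')=X_J(\vz)$.

{\rm(ii)} If $x$ is almost periodic, so is $X_J\circ\iota$ for every affine map $\iota:\Z^r\to\Z^g$. In particular $(T_l^tx)_k$ is almost periodic in $(k,t)$, and also in $t$ for each fixed $k$. Moreover each orbit $\{T_l^tx\}_{t\in\Z}$ is totally bounded for $\bar d$.
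\end{theorem}

\begin{proof}
(i) The Gottschalk-Hedlund theorem \cite{GH} states that a continuous function on a minimal system with bounded ergodic sums is a continuous coboundary. Applied to $\vnu_k-\vrho$, it shows that $\vr(k)$ is a continuous function, on the hull, of the state seen from $k$. So $|\vr(k+q)-\vr(k)|$ is uniformly small when $x$ reads the same on long intervals centered at $k$ and $k+q$.

Choose any cuts $c_i$ $(i\in\I)$. Put $m_i=n_i(c_i)$ and $K=\pi_\vm J-\vz$, so that $X_J(\vz)=X_K({\bf0})$. We have
\[
K_{i,\alpha}=\bigl(J_{i,m_i+\alpha}-p_i(c_i)\bigr)+z^0_i,\qquad z^0_i=p_i(c_i)+(C\vm)_i-z_i\in\Z .
\]
Insert $\vp(c)=cW\vrho-C\vr(c)$, $m_j=\rho_jc_j+r_j(c_j)$ and $z_i=\sum_jB_{ij}\rho_jy_j(\vz)$. This gives
\begin{equation}\label{eq:z0}
z^0_i=\sum_jB_{ij}\rho_j\bigl(c_j-y_j(\vz)\bigr)+\sum_jC_{ij}\bigl(r_j(c_j)-r_j(c_i)\bigr).
\end{equation}

Now let $c_i$ be the last cut not exceeding $y_i(\vz)$. Then $\vz^0$ is bounded independently of $\vz$, and $K_{i,0}\le z_i^0\le K_{i,1}$ by (\ref{eq:sandwich}). By Lemma \ref{le:loc}(i), $X_K({\bf0})$ depends only on $\vz^0$ and on the numbers $J_{i,m_i+\alpha}-p_i(c_i)$ with $|\alpha|\le A$, where $A$ is independent of $\vz$. These numbers are determined by the letters of $x$ within a bounded distance of $c_i$.

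For $\vz'$ use the sites $c_i+q_i$. If $R$ is large, they are cuts and yield the same numbers. If also $\delta$ is small, the right side of (\ref{eq:z0}) changes by less than $1$. Being an integer, it does not change. This proves (i).

(ii) Fix $\epsilon>0$, and take $N$ and the almost periods of $x$ for this $\epsilon$. Finitely many translates of the set of almost periods cover $\Z$. Colour each integer by a translate that contains it. If $q$ is the difference of two integers of the same colour, then
\[
E(q)=\{k\mid x_{k+q}\ne x_k\}
\]
has at most $2\epsilon N$ points in each interval of length $N$.

Let $\lambda_i$ be the linear part of $y_i\circ\iota$. Colour $\xi\in\Z^r$ by the colours of the integers $\lfloor\lambda_i(\xi)\rfloor$ together with the values $\lfloor\{\lambda_i(\xi)\}/\delta\rfloor$, where $\{\cdot\}$ is the fractional part. There are finitely many colours, so the differences $\eta=\xi'-\xi''$ of equally coloured points form a relatively dense set. For such $\eta$ put $q_i=\lfloor\lambda_i(\xi')\rfloor-\lfloor\lambda_i(\xi'')\rfloor$. By (i), $X_J(\iota(\xi+\eta))=X_J(\iota(\xi))$ unless some $y_i(\iota(\xi))$ is within $R$ of $E(q_i)$.

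If $\lambda_i=0$, then $E(q_i)$ is empty. Otherwise $\lambda_i$ has a slope $v\ne0$ in some coordinate direction. Consider $N'$ consecutive points in that direction. At most $2\epsilon(|v|N'+2R+1+N)$ points of $E(q_i)$ are relevant, and each of them affects at most $2R/|v|+1$ of the $N'$ points. The exceptional fraction is thus at most $2\epsilon(2R+|v|)+O(1/N')$, uniformly in $\eta$ and in the position of the points. Since $R$ and $v$ do not depend on $\epsilon$, the function $X_J\circ\iota$ is almost periodic.

For $\iota(k,t)=k\vh_1-t\vh_l$ the count can always be made in the direction of $k$, where $v=1$. It gives $\bar d(T_l^tx,T_l^{t'}x)=O(\epsilon)$ whenever $(0,t)$ and $(0,t')$ have the same colour. This is the total boundedness.
\end{proof}

For a generic state (\ref{eq:cp}) with bounded remainder, part (i) exhibits the frequencies of the solution. The value $x_{k,t}$ depends only on which cell of a fixed finite semialgebraic partition contains the point
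\[
\bigl(\{k-v_it\},\ \theta+\lfloor k-v_it\rfloor\omega \bmod\Z^D\bigr)_{i\in\I}.
\]
Our main result says that, in this class, the hypothesis of Theorem \ref{th:ap} is sharp.

\begin{theorem}\label{th:main}
The solution starting from a cut-and-project state $x$ is almost periodic on $\Z^2$ if and only if $x$ has bounded remainder or the solution is a travelling wave.
\end{theorem}

The proof compares states that differ locally. A {\em flip} is a pair $(x^-,x^+)$ of states in the hull of $x$ that differ at finitely many sites. Its {\em charge} is the change of soliton content,
\[
\vd=\sum_k\bigl(\vnu_k(x^+)-\vnu_k(x^-)\bigr)\in\Z^g .
\]
For $D=1$ the next lemma is a form of the theorems of Kesten \cite{Ke} and Oren \cite{Or}. Related invariants of polytopes appear in \cite{GL}.

\begin{lemma}\label{le:flip}
A cut-and-project state has bounded remainder if and only if every flip has charge ${\bf0}$.
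\end{lemma}

\begin{proof}
If the remainder is bounded, the sum of $\vnu_k-\vrho$ over $(a,b]$ is the difference of the values of one continuous function on the states seen from $b$ and from $a$. Letting $a\to-\infty$ and $b\to\infty$ for $x^\pm$ gives $\vd={\bf0}$.

Conversely, suppose that all charges vanish. The boundary $\partial U$ lies in the union of the zero sets of finitely many irreducible real polynomials $G_a$. Let $\Gamma=\Z^D+\Z\omega$, a dense subgroup of $\R^D$ of rank $D+1$.

We first note that $\Gamma$ meets each proper linear subspace $V$ in a discrete set. Indeed, we may assume that $\Gamma\cap V$ spans $V$. The image of $\Gamma$ in $\R^D/V$ is dense, so its rank exceeds $D-\dim V$. Hence $\Gamma\cap V$ has rank $\dim V$ and is a lattice in $V$.

The translations that preserve $G_a$ up to a scalar form a proper linear subspace. Consequently only finitely many $\gamma\in\Gamma\cap[-1,1]^D$ make $G_a(\cdot+\gamma)$ proportional to some $G_b$.

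Fix $\theta\in[0,1)^D$ outside the zero sets of all $G_a(\cdot+\gamma)$, $\gamma\in\Gamma$. Two of these polynomials that are not proportional have a common zero set of dimension at most $D-2$. For almost every $\theta'\in[0,1)^D$, the point $\theta'$ is generic and the segment $[\theta,\theta']$ avoids all these common zero sets. For $\xi$ on such a segment put
\[
Z(\xi)=\{k\mid\xi+k\omega\in\partial U+\Z^D\}.
\]
By the finiteness just proved, the diameter of $Z(\xi)$ is at most a constant $R_0$. Each $k$ lies in $Z(\xi)$ for a bounded number of points $\xi$, because no $G_a(\cdot+\gamma)$ vanishes identically on the segment. Both bounds are independent of $\theta'$. The two one-sided limits of the states (\ref{eq:cp}) at $\xi$, taken through generic points of the segment, differ only on $Z(\xi)$. So they form a flip.

Let $R$ be the range of the local function $\vnu_k$, and put $\Sigma_K(\xi)=\sum_{0<k\le K}\vnu_k(x^\xi)$. Along the segment, $\Sigma_K$ is piecewise constant with jumps of bounded size. If $Z(\xi)$ has no point within $R+R_0$ of $0$ or $K$, the jump at $\xi$ is either zero or the full charge of the flip, which is also zero. Only a bounded number of other points $\xi$ exist. Hence $|\Sigma_K(\theta)-\Sigma_K(\theta')|$ is bounded uniformly in $K$ and $\theta'$.

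Integrating over $\theta'$ shows that $\Sigma_K(\theta)-K\vrho$ is bounded. Every word of the hull occurs in the right half of $x^\theta$, so the remainder is bounded on the whole hull.
\end{proof}

Now let $(x^-,x^+)$ be a flip, and take scattering data $J^\pm$ with a common base cut far to the left. From (\ref{eq:direct}),
\begin{equation}\label{eq:Jpm}
J^+_{i,\alpha}=J^-_{i,\alpha}\quad(\alpha\le0),\qquad
J^+_{i,\alpha+d_i}=J^-_{i,\alpha}-(C\vd)_i\quad(\alpha\gg0).
\end{equation}
If $i$ is periodic, the first relation forces $J^+_{i,\alpha}=J^-_{i,\alpha}$ for all $\alpha$. The second then gives $w_id_i=-(C\vd)_i$. Thus
\begin{equation}\label{eq:phi}
\vphi=B\vd\ \text{ is supported on the aperiodic amplitudes.}
\end{equation}

\begin{proposition}\label{pr:sector}
Suppose that a cut-and-project state has at least two aperiodic amplitudes and a flip of nonzero charge. Then there are a nonempty bounded open interval $V$ and integers $N,t_0$ such that, for $t\ge t_0$, any $N$ consecutive sites in $tV$ include a site $k$ with $x^+_{k,t}\ne x^-_{k,t}$. Moreover the solution is not almost periodic.
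\end{proposition}

\begin{proof}
{\em Step 1: the phase shift in each sector.} For an integer $j\ge0$, let $\Pi_j$ be the projection that keeps the components $i\le j$. Put
\[
\vzeta_j=C\Pi_j\vd-\Pi_jC\vd=B\Pi_j\vd-\Pi_j\vphi .
\]
It vanishes for $j<i_1$ and for $j\ge i_g$. Let $j<j'$ be consecutive elements of $\I$. By (\ref{eq:Jpm}), the systems $\pi_{\Pi_j\vd}J^+$ and $J^-+\vzeta_j$ agree for $i\le j$, $\alpha\gg0$, and also for $i>j$, $\alpha\le0$. Their functions $F$ therefore differ by a constant on an orthant
\[
\{n_i\ge A\ (i\le j),\quad n_i\le0\ (i>j)\}.
\]
By Lemma \ref{le:B}, $v_j<v_{j'}$. Choose a nonempty open interval $V_j$ whose closure lies in $(v_j,v_{j'})$. Let $k\in tV_j$ and $t\to\infty$. By Lemma \ref{le:loc}(ii), the maximizers for both systems, at all four arguments in (\ref{eq:X}) with $\vz=k\vh_1-t\vh_\infty$, have the form $n_i=\rho_i(k-v_it)+o(t)$. For large $t$ they lie in the orthant. Hence
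\begin{equation}\label{eq:sector}
x^+_{k,t}=X_{J^-+\vzeta_j}(k\vh_1-t\vh_\infty)\qquad(k\in tV_j,\ t\gg0).
\end{equation}

{\em Step 2: an invisible phase shift.} Call $\vzeta_j$ invisible if for every $N$ there is $\vz\in\Z^g$ such that $x^{J^--\vz}$ and $x^{J^--\vz+\vzeta_j}$ agree on $[-N,N]$. We claim that in this case $(B^{-1}\vzeta_j)_i=0$ for every aperiodic $i$.

Slide $J^--\vz$ by a maximizer of its tau function at ${\bf0}$. By Lemma \ref{le:loc}(ii), the resulting system $K$ has $K_{i,0}\le i$ and $K_{i,1}\ge-i$. Its increments are bounded. So a subsequence of these systems converges entrywise, as $N\to\infty$, to a rigging system $J^*$. Each $\Delta J^*_i$ lies in the hull of $\Delta J^-_i$, and $J^*$ has the slopes $w_i$ by the uniformity in (\ref{eq:slope}).

By Lemma \ref{le:loc}(i), $x^K$ depends continuously on $K$. Hence $x^{J^*}=x^{J^*+\vzeta_j}$. Lemma \ref{le:unique} gives $J^*+\vzeta_j=\pi_\vm J^*$ for some $\vm$. By (\ref{eq:per}), $\vzeta_j=B\vm$ and $m_i=0$ for aperiodic $i$. This proves the claim.

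{\em Step 3: not all phase shifts are invisible.} Suppose they all are. For every aperiodic $i$ and every $j\ge0$, Step 2 gives
\[
(\Pi_j\vd)_i=(B^{-1}\Pi_j\vphi)_i .
\]
Let $a$ be aperiodic, and choose an aperiodic $i\ne a$. Subtracting the relations for $j=a$ and $j=a-1$ gives $(B^{-1})_{ia}\phi_a=0$. By Lemma \ref{le:B}, $\phi_a=0$. With (\ref{eq:phi}) this yields $\vd={\bf0}$, a contradiction.

So some $\vzeta_j$ with $j\in\I$, $j<i_g$, is not invisible. Together with (\ref{eq:sector}), this proves the first assertion with $V=V_j$.

{\em Step 4: failure of almost periodicity.} This step uses a standard argument on mean equicontinuity; compare \cite{LTY}. Suppose the solution is almost periodic. Take $\epsilon<1/(2N)$ and a corresponding side $N'$ that is a multiple of $N$. Since $T_\infty$ is local, the solutions from $x^\pm$ are limits of translates of the solution from $x$, and they share its almost periods.

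By (\ref{eq:causal}) these two solutions agree on arbitrarily large squares. Any square of side $N'$ can be moved into such a square by an almost period. Hence they differ on at most $2\epsilon N'^2$ points of every square of side $N'$. On a square inside the sector $k\in tV$, $t\geq t_0$, they differ on at least $N'^2/N$ points. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $x$ has bounded remainder, Theorem \ref{th:ap} applies. If $T_\infty^ax=T_1^bx$, the solution has the period $(b,a)$, and its rows $0\le t<a$ are local functions of $x$. The almost periods $q$ of $x$ then give the relatively dense set of almost periods $(q,0)+\Z(b,a)$.

Conversely, suppose that neither condition holds. By Lemma \ref{le:flip} there is a flip of nonzero charge. By Proposition \ref{pr:sector} it remains to show that at least two amplitudes are aperiodic.

Suppose instead that every $i\ne i_0$ is periodic, with period $m_i$. By (\ref{eq:per}) and (\ref{eq:cov}), $X_J$ is invariant under the integer vectors $m_iB\ve_i$ for $i\neq i_0$. Together with $\vh_1=B\vrho$ these vectors are linearly independent, since $\rho_{i_0}>0$. They generate a subgroup of finite index in $\Z^g$, which contains $a\vh_\infty$ for some $a\ge1$. By (\ref{eq:ivp}) the solution is a travelling wave, contrary to our assumption.
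\end{proof}

When the window is an interval, the criterion becomes arithmetic.

\begin{corollary}\label{co:interval}
Let $\omega$ be irrational, $0<\beta<1/2$ and $\theta\in\R$. Let $x_k=1$ exactly when $\{\theta+k\omega\}<\beta$.

{\rm(i)} The solution is almost periodic if and only if $\beta\le\|\omega\|$ or $\beta\in\Z+\Z\omega$.

{\rm(ii)} For every $\omega$ and almost every $\beta\in(\|\omega\|,1/2)$, the orbit $\{T_\infty^tx\}_{t\ge0}$ is not totally bounded for $\bar d$.
\end{corollary}

\begin{proof}
The state $x=x^\theta$ is a limit of generic states from the right, so it lies in their hull.

(i) If $\beta\le\|\omega\|$, no two balls are adjacent, so $\ell(x)=1$ and $T_\infty x=T_1x$. If $\beta\in\Z+\Z\omega$, then $\vnu_0(x^\theta)$ is a right continuous step function of $\theta$ with all its jumps in $\Z+\Z\omega$. It is thus a constant plus a linear combination of the functions $\{\theta+j\omega\}-\{\theta\}$. Their ergodic sums telescope, so the remainder is bounded.

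In the remaining case, let $x^\pm$ be the limits of $x^\theta$ as $\theta\to\pm0$. They differ only at the site $0$, so ${}^t\vd\vh_\infty=1$. Since $\|\omega\|<\beta<1/2$, exactly one of the sites $\pm1$ holds a ball. The flip therefore preserves the number of runs, and
\[
{}^t\vphi\vrho={}^t\vd\vh_1=0 .
\]
As $\vphi\ne{\bf0}$ and all $\rho_i>0$, the vector $\vphi$ has at least two nonzero components. By (\ref{eq:phi}), Proposition \ref{pr:sector} applies.

(ii) Let $q$ run over the denominators of the convergents of $\omega$, so that $\|k\omega\|>1/(2q)$ for $0<|k|<q$. For given $c$ and $q$, the condition
\begin{equation}\label{eq:sep}
\|\beta-k\omega\|>c/q\qquad(|k|<q)
\end{equation}
fails on a set of $\beta$ of measure at most $4c$. By Fatou's lemma, almost every $\beta$ satisfies (\ref{eq:sep}) for some $c\in(0,1/2)$ and infinitely many $q$. Fix such a $\beta\notin\Z+\Z\omega$, and put $\eta=c/(2q)$. For $\xi\in(-\eta,0)$, the states $x^\xi$ and $x^{\xi+\eta}$ agree on $|k|<q$ with $x^-$ and $x^+$, respectively.

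Write $(T_\infty^tx^\theta)_k=f_t(\theta+k\omega)$, where $f_t$ is a step function on $\R/\Z$. Take $t=\lfloor c_1q\rfloor$ with a small constant $c_1>0$. By (\ref{eq:causal}) and Proposition \ref{pr:sector}, for large $q$ there are at least $c_2q$ sites $|k|<q/2$ such that $f_t(\cdot+\eta)\ne f_t$ on the arc $k\omega+(-\eta,0)$. Here $c_2>0$ is independent of $q$. These arcs are disjoint, so
\[
\|f_t(\cdot+\eta)-f_t\|_{L^1}\ge cc_2/2 .
\]
Since $\eta\to0$, the family $\{f_t\}$ is not precompact in $L^1$. By equidistribution, $\bar d(T_\infty^tx,T_\infty^{t'}x)=\|f_t-f_{t'}\|_{L^1}$, and (ii) follows.
\end{proof}

\begin{example}
Let $0<\omega<1/5$ and $\omega<\beta<2\omega$. The runs of balls have length $1$ or $2$ and are separated by at least three empty boxes. Thus $\I=\{1,2\}$, $\vrho=(2\omega-\beta,\,\beta-\omega)$ and
\[
v_1=1-\frac{2(\beta-\omega)}{1-2\omega},\qquad v_2=2+\frac{2(2\omega-\beta)}{1-2\omega}.
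\]
If $\beta\in\Z+\Z\omega$, the solution is almost periodic, and $x_{k,t}$ is read off from the initial state near $k-v_1t$ and $k-v_2t$.

Otherwise the flip at $\theta=0$ turns a soliton of amplitude $1$ into one of amplitude $2$. Then $\vd=(-1,1)$ and $\vzeta_1=-2\vh_1$. By (\ref{eq:sector}), $x^+_{k,t}=x^-_{k+2,t}$ for large $t$ in any closed subsector of $v_1<k/t<v_2$. One added ball displaces the whole pattern there by two sites, and this is what destroys almost periodicity.
\end{example}

\begin{thebibliography}{99}

\bibitem{BDGL}
Binder, I., Damanik, D., Goldstein, M. and Lukic, M.:
Almost periodicity in time of solutions of the KdV equation,
Duke Math. J. {\bf 167} 2633--2678 (2018)

\bibitem{CKV}
Chapouto, A., Killip, R. and Vi\c{s}an, M.:
Bounded solutions of KdV: uniqueness and the loss of almost periodicity,
arXiv:2209.07501

\bibitem{DLS}
Damanik, D., Li, L. and Strungaru, N.:
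Almost periodicity properties arising from the Sodin-Yuditskii theory,
arXiv:2610.36403

\bibitem{De}
Deift, P.:
Some open problems in random matrix theory and the theory of integrable systems,
Contemp. Math. {\bf 458} 419--430 (2008)

\bibitem{DMN}
Dubrovin, B. A., Matveev, V. B. and Novikov, S. P.:
Nonlinear equations of Korteweg-de Vries type, finite-band linear operators and Abelian varieties,
Russian Math. Surveys {\bf 31} 59--146 (1976)

\bibitem{Fail}
Failure of time almost periodicity for KdV and the defocusing cubic NLS with smooth limit-periodic initial data,
preprint arXiv:2612.10534

\bibitem{FNRW}
Ferrari, P. A., Nguyen, C., Rolla, L. T. and Wang, M.:
Soliton decomposition of the box-ball system,
Forum Math. Sigma {\bf 9} e60 (2021)

\bibitem{FOY}
Fukuda, K., Okado, M. and Yamada, Y.:
Energy functions in box ball systems,
Int. J. Mod. Phys. A {\bf 15} 1379--1392 (2000)

\bibitem{GH}
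Gottschalk, W. H. and Hedlund, G. A.:
Topological dynamics, AMS Colloq. Publ. {\bf 36} (1955)

\bibitem{GL}
Grepstad, S. and Lev, N.:
Sets of bounded discrepancy for multi-dimensional irrational rotation,
Geom. Funct. Anal. {\bf 25} 87--133 (2015)

\bibitem{HHIKTT}
Hatayama, G., Hikami, K., Inoue, R., Kuniba, A., Takagi, T. and Tokihiro, T.:
The $A^{(1)}_M$ automata related to crystals of symmetric tensors,
J. Math. Phys. {\bf 42} 274--308 (2001)

\bibitem{IKT}
Inoue, R., Kuniba, A. and Takagi, T.:
Integrable structure of box-ball systems: crystal, Bethe ansatz, ultradiscretization and tropical geometry,
J. Phys. A {\bf 45} 073001 (2012)

\bibitem{IT}
Inoue, R. and Takenawa, T.:
Tropical spectral curves and integrable cellular automata,
Int. Math. Res. Not. rnn019 (2008)

\bibitem{Ke}
Kesten, H.:
On a conjecture of Erd\H{o}s and Sz\"usz related to uniform distribution mod 1,
Acta Arith. {\bf 12} 193--212 (1966)

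\bibitem{KR}
Kirillov, A. N. and Reshetikhin, N. Yu.:
The Bethe ansatz and the combinatorics of Young tableaux,
J. Soviet Math. {\bf 41} 925--955 (1988)

\bibitem{KMP}
Kuniba, A., Misguich, G. and Pasquier, V.:
Generalized hydrodynamics in box-ball system,
J. Phys. A {\bf 53} 404001 (2020)

\bibitem{KOSTY}
Kuniba, A., Okado, M., Sakamoto, R., Takagi, T. and Yamada, Y.:
Crystal interpretation of Kerov-Kirillov-Reshetikhin bijection,
Nucl. Phys. B {\bf 740} 299--327 (2006)

\bibitem{KS1}
Kuniba, A. and Sakamoto, R.:
The Bethe ansatz in a periodic box-ball system and the ultradiscrete Riemann theta function,
J. Stat. Mech. P09005 (2006)

\bibitem{KS2}
Kuniba, A. and Sakamoto, R.:
Combinatorial Bethe ansatz and ultradiscrete Riemann theta function with rational characteristics,
arXiv:nlin/0611046

\bibitem{KS3}
Kuniba, A. and Sakamoto, R.:
Combinatorial Bethe ansatz and generalized periodic box-ball system,
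arXiv:0708.3287

\bibitem{KSY}
Kuniba, A., Sakamoto, R. and Yamada, Y.:
Tau functions in combinatorial Bethe ansatz,
Nucl. Phys. B {\bf 786} 207--266 (2007)

\bibitem{KT}
Kuniba, A. and Takagi, T.:
Bethe ansatz, inverse scattering transform and tropical Riemann theta function in a periodic soliton cellular automaton for $A^{(1)}_n$,
SIGMA {\bf 6} 013 (2010)

\bibitem{KTT}
Kuniba, A., Takagi, T. and Takenouchi, A.:
Bethe ansatz and inverse scattering transform in a periodic box-ball system,
Nucl. Phys. B {\bf 747} 354--397 (2006)

\bibitem{LTY}
Li, J., Tu, S. and Ye, X.:
Mean equicontinuity and mean sensitivity,
Ergodic Theory Dynam. Systems {\bf 35} 2587--2612 (2015)

\bibitem{MSSS}
Mucciconi, M., Sasada, M., Sasamoto, T. and Suda, H.:
Relationships between two linearizations of the box-ball system: Kerov-Kirillov-Reshetikhin bijection and slot configuration,
arXiv:2301.00132

\bibitem{Mu}
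Murota, K.:
Discrete convex analysis, SIAM, Philadelphia (2003)

\bibitem{Or}
Oren, I.:
Admissible functions with multiple discontinuities,
Israel J. Math. {\bf 42} 353--360 (1982)

\bibitem{TS}
Takahashi, D. and Satsuma, J.:
A soliton cellular automaton,
J. Phys. Soc. Jpn. {\bf 59} 3514--3519 (1990)

\end{thebibliography}
\end{document}
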